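# Primordial non-Gaussianities after a complete single-field bounce: Evading the no-go theorem at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contracting phase in the Horndeski theory can combine a small tensor-to-scalar ratio $r$ with a small scalar bispectrum, provided that the bounce is assumed to leave both unchanged. We remove this assumption and extend the result to all tree-level scalar correlation functions. We first derive the bispectrum left after an arbitrary regular bounce in Horndeski and beyond-Horndeski theories. We then construct nonsingular single-field models that are free of ghost and gradient instabilities and have unit propagation speeds at all times. They give the observed tilt and arbitrarily small $r$, while every nonlinearity parameter ($f_{\rm NL}$, $g_{\rm NL}$, and so on) is ${\cal O}(\sqrt r)$. A new consistency relation shows that this rate is optimal if the contraction begins with a canonical field. Even a field that remains canonical until the bouncing phase allows $r\to0$ with $f_{\rm NL}\to-5/2$.

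## I. Introduction

Vacuum fluctuations in a matter-dominated contracting universe acquire a scale-invariant spectrum [1], but a canonical scalar field gives $r=24$, far above the bound $r<0.036$ [2]. Lowering $r$ by amplifying the curvature perturbation at the bounce [3], or by reducing the sound speed [4], was found to overproduce non-Gaussianity. This led to the conjectured no-go theorem for single-field matter bounces.

Akama, Hirano and Kobayashi [5] found a Horndeski contraction with $r\ll1$ and $f_{\rm NL}\lesssim1$. Akama [6] later added the cross-bispectra and perturbativity conditions. Both works stop at the three-point level, and both assume that the statistics at the end of contraction survive the bounce. This is not automatic, because the perturbations are still growing at that time. Moreover, a stable completion has to leave the Horndeski class [7].

Other approaches address parts of this problem. In Horndeski bounces conformally related to inflation the perturbations are conserved, but strong coupling bounds $r$ from below in the models of Ref. [8]. Power spectra have been followed through single-field bounces [9], including quantum bounces that suppress $r$ [10]. A complete stable bounce with an acceptable, numerically computed $f_{\rm NL}$ has recently been obtained with two fields [11].

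In this paper we keep a single field, follow the growing mode nonlinearly into the expanding phase, and show that $r$ and all scalar nonlinearity parameters can be made to vanish together. To our knowledge, neither this result nor the general post-bounce bispectrum has been obtained before.

Several ingredients are borrowed. The long-wavelength method is that of Salopek and Bond [12], with shear retained as in Ref. [13]. Superhorizon amplification by a temporary drop of the kinetic coefficient is familiar from inflation [14]. The operator that stabilizes our bounce was identified in Refs. [15], and stable bounces with Einstein gravity in both asymptotic regions were built in Refs. [16].

Section II gives the long-wavelength equations and Sec. III the power spectra. In Sec. IV we derive the bispectrum, construct the models, and treat all higher orders. Section V summarizes the results and their limitations. We set $M_{\rm Pl}=1$. As in Refs. [4–6], correlation functions are computed at tree level and at leading order in the superhorizon limit.

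## II. Setup

### A. Background

We use the unitary gauge and relabel the field so that $\phi=t$. Then $X:=-(\partial\phi)^2/2=1/(2N^2)$, with lapse $N=1$ on the flat FLRW background. The beyond-Horndeski action [17] is

$$
\begin{aligned}
S=\int dt\,d^3x\,N\sqrt\gamma\,\Big[&A_2+A_3K+A_4(K^2-K^i_jK^j_i)+B_4{\cal R}\\
&+A_5(K^3-3KK^i_jK^j_i+2K^i_jK^j_kK^k_i)+B_5K^{ij}\big({\cal R}_{ij}-\tfrac12\gamma_{ij}{\cal R}\big)\Big].
\end{aligned}\tag{1}
$$

Here $K_{ij}$ and ${\cal R}_{ij}$ are the extrinsic and intrinsic curvatures, and the coefficients are functions of $t$ and $N$. The Horndeski theory is a special case.

Write $N=1+\delta n$ and $\gamma_{ij}=a^2e^{2\psi}(e^{2\beta})_{ij}$, with $\beta$ traceless. The part of the Lagrangian quadratic in $\delta n$, $\dot\psi$ and $\dot\beta$ is

$$
a^3\Big[-3{\cal G}_T\dot\psi^2+6\Theta\,\delta n\,\dot\psi+\Sigma\,\delta n^2+\tfrac12{\cal G}_T\dot\beta_{ij}^2\Big],\tag{2}
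$$

in the notation of Refs. [5,18]. The kinetic coefficient of the curvature perturbation is ${\cal G}_S={\cal G}_T({\cal G}_T\Sigma+3\Theta^2)/\Theta^2$.

We consider any smooth history with the following properties.

1. Until a conformal time $\eta_b$ it is a stable, self-similar contraction as in Ref. [5]: $a\propto(-t)^n$ with $0<n<1$, and each term of the background equations scales as $(-t)^{2\alpha}$. We take the growing branch, $\nu:=(1+3n+2\alpha)/[2(1-n)]>0$, for which $n_s=4-2\nu$.
2. At all times ${\cal G}_T>0$ and ${\cal G}_T\Sigma+3\Theta^2>0$. Zeros of $H$ and $\Theta$ are allowed.
3. At late times it is an expansion driven by a canonical field in Einstein gravity, with constant $\epsilon:=-\dot H/H^2<3$.

### B. Long-wavelength dynamics

We set the shift to zero and decompose the momentum conjugate to $\gamma_{ij}$ as

$$
\pi^i_j=\tfrac12\sqrt\gamma\,\big(\sigma^i_j-2{\cal H}\delta^i_j\big),\qquad\sigma^i_i=0.\tag{3}
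$$

In Einstein gravity ${\cal H}$ is the local Hubble rate and $\sigma$ is the shear. By property 2 the form (2) is nondegenerate, so $N$ and $\dot\gamma_{ij}$ can be eliminated. Without spatial gradients the Hamiltonian density is then $\sqrt\gamma\,U(t,{\cal H},\sigma)$, where $U$ is smooth through the bounce.

This Hamiltonian is invariant under volume-preserving linear transformations at each point. Hence $s_{ij}({\bf x}):=\sqrt\gamma\,\sigma^i_j$ is conserved. If $\beta$ vanishes initially, it remains a polynomial in the matrix $s$ and commutes with it. Varying

$$
\sqrt\gamma\,\big[\sigma_{ij}\dot\beta_{ij}-6{\cal H}(H+\dot\psi)-U\big]
$$

gives $H+\dot\psi=-U_{\cal H}/6$, $\dot\beta=U_\sigma$, and $\dot{\cal H}=(U-\sigma\cdot U_\sigma)/2$.

Let $\varpi:=-3\,\delta{\cal H}$ and $u:=a^3\varpi$, and let $\tilde U$ be $U$ with its constant and linear terms in $\varpi$ removed. Subtracting the background, we obtain

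$$
\dot\psi=\tfrac12\tilde U_\varpi,\qquad\dot\beta=\tilde U_\sigma,\qquad\dot u=-\tfrac32a^3\big(\tilde U-\sigma\cdot\tilde U_\sigma\big),\qquad\sigma=\frac{e^{-3\psi}}{a^3}\,s.\tag{4}
$$

These equations are fully nonlinear. The Legendre transform of Eq. (2) and rotational invariance give

$$
\tilde U=\Big(\frac1{{\cal G}_S}-\frac1{3{\cal G}_T}\Big)\varpi^2+\frac{{\rm tr}\,\sigma^2}{2{\cal G}_T}+c_1\varpi^3+c_2\,\varpi\,{\rm tr}\,\sigma^2+c_3\,{\rm tr}\,\sigma^3+\cdots,\tag{5}
$$

with model-dependent coefficients $c_i(t)$.

### C. Initial conditions

The adiabatic vacuum corresponds to the following data for Eq. (4) as $t\to-\infty$:

$$
\psi,\beta\to0,\qquad u\to p({\bf x}),\qquad s_{ij}=-p_{ij}+\tfrac13p\,\delta_{ij}+s^{\rm TT}_{ij},\qquad p_{ij}:=\partial_i\partial_j\partial^{-2}p,\tag{6}
$$

where $p$ and the transverse-traceless $s^{\rm TT}$ are Gaussian. The form of $s_{ij}$ solves the momentum constraint, which is preserved in time and reduces to $\partial_js_{ij}=-\frac23\partial_ip$ in the far past.

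To see why the data are Gaussian, fix the momenta and a time $\eta_*$ at which all modes are outside their sound horizons. Then send $\eta_b\to0$, rescaling the later history accordingly. The tree-level correlators at $\eta_*$ do not depend on $\eta_b$. In the subsequent solution, each factor of $u(\eta_*)$ or $s$ comes with a growth factor $\propto|\eta_b|^{-2\nu}$, whereas factors of $\psi(\eta_*)$ or $\beta(\eta_*)$ do not.

A connected tree-level $m$-point function contains at most $2m-2$ fields evaluated at $\eta_*$, and it contains that many only if they are contracted in pairs. Its leading term therefore involves only $u$ and $s$, contracted with their linear two-point functions. Gradient corrections after $\eta_*$ vanish as $k\eta_*\to0$, which leaves Eqs. (4) and (6).

## III. Power spectra after the bounce

We define

$$
I(t)=\int_{-\infty}^t\frac{dt'}{a^3{\cal G}_S},\qquad J(t)=\int_{-\infty}^t\frac{dt'}{a^3{\cal G}_T},\qquad Y(t)=\int_{-\infty}^tJ\dot I\,dt',\qquad C_i(t)=\int_{-\infty}^t\frac{c_i\,dt'}{a^6}.\tag{7}
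$$

By properties 1 and 3 these integrals converge at both ends. The formulas below hold at any superhorizon time, and post-bounce predictions are obtained at $t=\infty$.

At linear order $\psi=(I-J/3)p$ and $\beta=Js$. The curvature and tensor perturbations are defined in coordinates $y^i=x^i+\xi^i$ in which $\gamma_{ij}=a^2e^{2\zeta}(e^h)_{ij}$, with $h$ transverse and traceless. Thus

$$
\xi_i=-J\,\partial_i\partial^{-2}p,\qquad\zeta=\zeta_g:=Ip,\qquad h_{ij}=2Js_{ij}^{\rm TT}.\tag{8}
$$

The transfer is independent of $k$, so the tilt is preserved. During the initial contraction $J/I=({\cal G}_S/{\cal G}_T)_0$ and the tensor-to-scalar ratio has some constant value $r_0$. Afterwards

$$
r=r_0\left(\frac{{\cal G}_T}{{\cal G}_S}\right)_0^2\frac{J^2}{I^2}.\tag{9}
$$

For an initially canonical field with $\epsilon=\epsilon_0$, we have $({\cal G}_S/{\cal G}_T)_0=\epsilon_0$ and $r_0=16\epsilon_0$. In that case

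$$
\epsilon_0=\frac{7-n_s}{5-n_s},\qquad\frac JI=\frac{\sqrt{\epsilon_0r}}4.\tag{10}
$$

## IV. Primordial non-Gaussianities

### A. Bispectrum

The tree-level scalar bispectrum does not involve $s^{\rm TT}$, so we drop it in this subsection. Iterating Eq. (4) once gives

$$
\begin{aligned}
u^{(2)}&=-\tfrac32(I-J/3)\,p^2+\tfrac34J\,{\rm tr}\,s^2,\\
\psi^{(2)}&=\big[\tfrac32C_1-\tfrac34(I-J/3)^2\big]p^2+\big[\tfrac12C_2+\tfrac34Y-\tfrac18J^2\big]{\rm tr}\,s^2,\\
\beta^{(2)}&=\big[2C_2+3Y-3IJ+\tfrac12J^2\big]\,p\,s+3C_3\,(s^2)^{\rm TF},
\end{aligned}\tag{11}
$$

where TF denotes the trace-free part. Comparing the logarithm of the metric in the two coordinate systems, we find

$$
\psi^{(2)}\delta_{ij}+\beta^{(2)}_{ij}=\big(\zeta^{(2)}+\xi_k\partial_k\zeta_g\big)\delta_{ij}-\tfrac12J^2p_{ik}p_{kj}+\partial_{(i}\xi^{(2)}_{j)}+\tfrac12h^{(2)}_{ij}.
$$

The operator $\Pi_{ij}:=\frac12(\delta_{ij}-\partial_i\partial_j\partial^{-2})$ removes the last two terms, so that

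$$
\zeta^{(2)}=\psi^{(2)}+\Pi_{ij}\big[\beta^{(2)}_{ij}+\tfrac12J^2p_{ik}p_{kj}\big]+IJ\,\partial_ip\,\partial_i\partial^{-2}p.\tag{12}
$$

Let $\theta_i$ be the angle opposite to $k_i$ in the momentum triangle, and put $q_i:=\sin^2\theta_i$ and $S_1:=q_1+q_2+q_3$. When the two factors of $p$ carry ${\bf k}_1$ and ${\bf k}_2$, the symmetrized kernels are

$$
\begin{aligned}
{\rm tr}\,s^2&\to\tfrac23-q_3,&\Pi_{ij}[p\,s_{ij}]&\to\tfrac13-\tfrac14(q_1+q_2),\\
\Pi_{ij}[p_{ik}p_{kj}]&\to\tfrac14(q_1+q_2-q_3),&\Pi_{ij}[(s^2)^{\rm TF}_{ij}]&\to\tfrac1{12}S_1-\tfrac19,\\
\partial_ip\,\partial_i\partial^{-2}p&\to-\tfrac12\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)\cos\theta_3.
\end{aligned}\tag{13}
$$

Here we used the law of cosines in the form $2\sin\theta_1\sin\theta_2\cos\theta_3=q_1+q_2-q_3$.

On substitution into Eq. (12), all $J^2$ terms cancel. The kernel ${\cal K}_3$ multiplying $\zeta_g({\bf k}_1)\zeta_g({\bf k}_2)$ is given by

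$$
I^2{\cal K}_3=-\tfrac34I^2+\tfrac32C_1+\big(C_2+\tfrac32Y\big)\big(1-\tfrac12S_1\big)+C_3\big(\tfrac14S_1-\tfrac13\big)+IJ\,T_3,
$$

$$
T_3:=\tfrac34(q_1+q_2)-\tfrac12-\tfrac12\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)\cos\theta_3.
$$

The bispectrum is $B_\zeta=2{\cal K}_3P_\zeta(k_1)P_\zeta(k_2)+{\rm cyclic}$, with $P_\zeta\propto k^{-2\nu}$. For $f_{\rm NL}:=\frac56B_\zeta/[P_\zeta(k_1)P_\zeta(k_2)+{\rm cyclic}]$ we therefore obtain

$$
f_{\rm NL}=f_0+f_1S_1+\frac{5J}{3I}S_2,\qquad S_2:=\frac{\sum_ik_i^{2\nu}T_i}{\sum_ik_i^{2\nu}},\tag{14}
$$

$$
f_0=-\frac54+\frac5{3I^2}\Big(\frac32C_1+C_2-\frac13C_3+\frac32Y\Big),\qquad f_1=-\frac{5\,(2C_2-C_3+3Y)}{12I^2}.\tag{15}
$$

The history thus enters through only three numbers, and Eq. (9) ties one of them to $r$. The shape functions take the following values:

| Configuration | $S_1$ | $S_2$ |
|---|---|---|
| local ($k_1\ll k_2=k_3$) | $2$ | $0$ |
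| equilateral | $9/4$ | $1/8$ |
| folded ($k_1=2k_2=2k_3$) | $0$ | $(4^\nu-7)/[2(4^\nu+2)]$ |

Eliminating $f_0$ and $f_1$ gives a consistency relation that holds after any regular bounce:

$$
8f_{\rm NL}^{\rm equil}-9f_{\rm NL}^{\rm local}+f_{\rm NL}^{\rm folded}=\frac52\,\frac{4^\nu-1}{4^\nu+2}\,\frac JI.\tag{16}
$$

For an initially canonical field, Eq. (10) shows that the bispectrum cannot vanish faster than $\sqrt r$. In particular, for $n_s=1$,

$$
\max\big(|f_{\rm NL}^{\rm local}|,|f_{\rm NL}^{\rm equil}|,|f_{\rm NL}^{\rm folded}|\big)\ge\frac7{72}\sqrt{\frac{3r}{32}}.\tag{17}
$$

Equation (16) can be checked against the in-in calculation of Ref. [5] by evaluating it before the bounce. In the notation of that paper, the left-hand side is $\Lambda_5+3\Lambda_6+15A'/4$, where $A':=A(1-n)/n$. Its coefficients reduce to $\Lambda_5=-{\cal G}_S/(2{\cal G}_T)-3A'/2$ and $\Lambda_6=3{\cal G}_S/(4{\cal G}_T)-3A'/4$. The sum is $7{\cal G}_S/(4{\cal G}_T)$, as required for $\nu=3/2$.

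### B. Example: A complete bounce

Let us construct a family of models labeled by $0<\delta\le1$. We fix $n_s<4$ and take $\epsilon_0\in(1,3)$ from Eq. (10). Time is measured in units of $H_*^{-1}$, where $H_*$ is the value of $|H|$ at the start of the bouncing phase. This scale drops out of the classical equations and is fixed by the observed amplitude of $\zeta$.

The bouncing phase occupies $|t|<t_1:=1/\epsilon_0$, with $a(-t_1)=1$. For $t\ge-t_1$ we choose any smooth, $\delta$-independent $H(t)$ such that $H/t$ is smooth and positive, $H=1/(\epsilon_0t)$ near $-t_1$, and $H=1/(2t)$ for $t\ge t_1$.

For $t\le-t_1$ we use $\tau:=-\ln a\le0$ and prescribe

$$
\epsilon(\tau)=\bar\epsilon(\tau)\,\delta^{\,b(\tau)},\qquad H=-\exp\int_0^\tau\epsilon\,d\tau'.\tag{18}
$$

The functions $\bar\epsilon>0$ and $0\le b\le1$ are smooth and independent of $\delta$. Outside a compact subinterval of $\tau<0$ we take $\bar\epsilon=\epsilon_0$ and $b=0$. The set on which $b=1$ is an interval of $L>0$ e-folds, which we call the plateau.

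The action is

$$
S=\int d^4x\sqrt{-g}\,\Big[\frac R2+P(\phi,X)+\frac{1-D}2\big(\sqrt{2X}-1\big){\cal R}\Big],\tag{19}
$$

$$
P=2QX-2(\dot H+Q)\sqrt{2X}-3H^2+Q+\Delta P(\phi,X),\tag{20}
$$

where all functions of time are evaluated at $t=\phi$. It is of the form (1). The term $\Delta P={\cal O}\big((2X-1)^3\big)$ is supported on the plateau and will be chosen below. With $g(t)=\exp[-1/(t_1^2-t^2)]$ for $|t|<t_1$ and $g=0$ otherwise, we set

$$
D=1-\lambda\frac{gH}{at},\qquad Q=-\dot H+\frac\lambda a\Big(\frac Ht\Big)^2(g-t\dot g).\tag{21}
$$

The set where $\dot H\ge0$ is a compact subset of $|t|<t_1$. The coefficient of $\lambda$ in $Q$ is positive on that set and nonnegative everywhere. Hence a sufficiently large constant $\lambda$, independent of $\delta$, makes $Q>0$ at all times.

As shown in Appendix A, the prescribed $H(t)$ solves the background equations, the linear perturbations are regular at $H=0$, and

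$$
{\cal G}_T={\cal F}_T=1,\qquad{\cal G}_S={\cal F}_S=Q/H^2,\tag{22}
$$

where ${\cal F}_T$ and ${\cal F}_S$ are the gradient coefficients. There is thus no ghost or gradient instability, and $c_s=c_t=1$. Since $a$ is bounded away from zero, the spacetime is geodesically complete. For $|t|\ge t_1$ and $\Delta P=0$, the action is that of Einstein gravity with the canonical field $\int\sqrt{2Q}\,d\phi$ and the potential $(3-\epsilon)H^2$.

During contraction $dJ=d\tau/(a^3|H|)$ and $dI=dJ/\epsilon$. We have $\epsilon\ge\bar\epsilon\,\delta$, with equality on the plateau. Therefore $J$ and $\delta\cdot I$ are bounded above and below by positive constants, and so is $r/\delta^2$. As $r$ is continuous in $\delta$, every sufficiently small value is attained.

The long-wavelength Hamiltonian of Eq. (19) is $U=-N(\rho+P)$, extremized over $N$, with $\rho:=3{\cal H}^2-\frac12{\rm tr}\,\sigma^2$. We write the result as

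$$
U=2\dot H-Q\,[x+w(t,x)],\qquad x:=\frac{\rho-3H^2}Q=\frac1Q\Big[-\frac{2Hu}{a^3}+\frac{u^2}{3a^6}-\frac{e^{-6\psi}\,{\rm tr}\,s^2}{2a^6}\Big],\tag{23}
$$

so that $N=1+w_x$. For $\Delta P=0$ one finds

$$
w=w_0(x):=2\sqrt{1+x}-2-x=-\tfrac14x^2+\tfrac18x^3+\cdots.
$$

Conversely, $P$ is recovered from

$$
NP=-2\dot H-3H^2N+Q\,\mathop{\rm ext}_x\,[w-(N-1)x].\tag{24}
$$

Choosing $\Delta P$ is therefore equivalent to choosing $\Delta w:=w-w_0={\cal O}(x^3)$. Equations (4) become

$$
\begin{aligned}
\dot u&=\frac32a^3Qw+\frac{u^2}{2a^3}+\frac{3(2N-1)}{4a^3}\,e^{-6\psi}\,{\rm tr}\,s^2,\\
\dot\psi&=Hw_x-\frac{Nu}{3a^3},\qquad\dot\beta=\frac{Ne^{-3\psi}}{a^3}\,s.
\end{aligned}\tag{25}
$$

### C. Canonical contraction

We first take $\Delta P=0$. Expanding Eq. (23) gives

$$
c_1=\frac{H^3}{Q^2}-\frac H{3Q},\qquad c_2=\frac H{2Q},\qquad c_3=0,
$$

and hence

$$
f_0=-\frac54+\frac5{2I^2}\Big(\int\frac{\dot I^2}H\,dt+Y\Big).\tag{26}
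$$

During an exact matter contraction these formulas give $f_0=-5/4$, $f_1=-15/32$ and $J/I=3/2$. Equation (14) then yields the known local, equilateral and folded values $-35/16$, $-255/128$ and $-9/8$ [4,5].

After the bounce, $Y\le IJ$ and $C_2={\cal O}(1/\delta)$, so all shape-dependent terms are ${\cal O}(\delta)$. As $\delta\to0$, $H$ becomes constant on the plateau. By dominated convergence, $I^{-1}dI/d\tau$ tends in mean square to a probability density $\varrho(\tau)\propto e^{3\tau}/\bar\epsilon$ supported there. Thus

$$
\lim_{r\to0}f_{\rm NL}=-\frac54-\frac52\int\varrho^2d\tau\le-\frac54-\frac5{2L}.\tag{27}
$$

The last step is the Cauchy–Schwarz inequality, with equality for $\bar\epsilon\propto e^{3\tau}$.

The limiting non-Gaussianity is set by the duration of the amplification, however large the amplification is. A rapid one, $L\ll1$, gives large $|f_{\rm NL}|$, in line with the findings of Ref. [3]. One that is spread over a few e-folds does not.

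For $\bar\epsilon\propto e^{3\tau}$ the limit can be found to all orders. By Appendix B, only the plateau contributes as $\delta\to0$, and $\zeta\to\psi$. In terms of $m:=\sqrt{1+x}-1$, Eq. (25) reduces there to

$$
\frac{dm}{d\tau}=-\frac{3m^2}{2(1+m)},\qquad\frac{d\psi}{d\tau}=\frac m{1+m}.
$$

These integrate to $m=m_{\rm in}e^{-3\psi/2}$ and $L=\zeta+\frac23(e^{3\zeta/2}-1)/m_{\rm in}$. The Gaussian variable is $\zeta_g=Lx_{\rm in}/2$, and so

$$
\zeta_g=z+\frac{z^2}{2L},\qquad z:=\frac23\,\frac{e^{3\zeta/2}-1}{1-\zeta/L}.\tag{28}
$$

Inverting this as $\zeta=\zeta_g+\frac35f_{\rm NL}\zeta_g^2+\frac9{25}g_{\rm NL}\zeta_g^3+\cdots$ reproduces Eq. (27) and gives

$$
g_{\rm NL}=\frac{25}9\Big(\frac34+\frac3L+\frac5{2L^2}\Big).\tag{29}
$$

For $L=2$ we have $f_{\rm NL}=-5/2$ and $g_{\rm NL}\simeq8$, to be compared with the measured $f_{\rm NL}^{\rm local}=-0.9\pm5.1$ [19]. Galileon terms during contraction are therefore not needed to evade the no-go theorem.

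### D. Higher-order correlation functions

We now use $\Delta P$ to remove the remaining non-Gaussianity. More generally, let $F(z)=z+{\cal O}(z^2)$ be any smooth function, independent of $\delta$. We will arrange that $\zeta=F(\zeta_g)+{\cal O}(\sqrt r)$.

As an auxiliary problem, consider Eq. (4) with $s=0$, and denote its solution by $u(t,p)$, $\psi(t,p)$. Differentiating the equation for $u$ with respect to $p$ gives $\partial_t(\partial_pu)=-3\dot\psi\,\partial_pu$. With the data (6), this yields the Hamilton–Jacobi identity [12]

$$
\partial_pu=e^{-3\psi},\tag{30}
$$

valid for any $\tilde U$. The final value of $\psi$ is thus controlled by the final value of $u$. We aim for

$$
u(\infty,p)=\Phi(p):=\int_0^p\exp\big[-3F(Ip')+Jp'\big]\,dp',\tag{31}
$$

where $I$ and $J$ take their final values.

Let $u_0(t,p)$ be the solution for $\Delta P=0$. By Eq. (11), both $u_0(\infty,p)$ and $\Phi(p)$ equal $p-\frac32(I-J/3)p^2+{\cal O}(p^3)$. The equation

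$$
u_0\big(\infty,\,p+d(p)\big)=\Phi(p)\tag{32}
$$

therefore defines a smooth function $d(p)={\cal O}(p^3)$ near $p=0$. Take a fixed smooth function $\vartheta(\tau)$ that rises from 0 to 1 inside the plateau, and set

$$
u(t,p):=u_0\big(t,\,p+\vartheta\,d(p)\big).\tag{33}
$$

This function starts at $p$ and ends at $\Phi(p)$. It solves the first of Eqs. (25), with $s=0$, precisely when

$$
\Delta w(t,x)=\frac{2\,\dot\vartheta\,d(p)}{3a^3Q}\,(\partial_pu_0)\big(t,\,p+\vartheta\,d(p)\big).\tag{34}
$$

Here $p$ is expressed in terms of $x$ through Eqs. (23) and (33) at $s=0$, which is possible because $H\ne0$ on the plateau.

The function $\Delta w$ is ${\cal O}(x^3)$ and vanishes off the plateau. Equation (24) turns it into a local term $\Delta P(\phi,X)$ near $X=1/2$, which we extend smoothly. It changes neither the background nor the quadratic action. By Eq. (30), the resulting model satisfies

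$$
\psi(\infty)\big|_{s=0}=F(\zeta_g)-\frac J{3I}\,\zeta_g\tag{35}
$$

exactly.

It remains to restore the shear required by Eq. (6) and to pass from $\psi$ to $\zeta$. Appendix B shows that both steps contribute ${\cal O}(\delta)$ at every order, including the terms that contain tensor modes. Since $\delta$ is comparable to $\sqrt r$, we have established the main result.

> For any $n_s<4$, any smooth $F(z)=z+{\cal O}(z^2)$, and every sufficiently small $r>0$, there is a single-field model (19) with a geodesically complete bounce, no ghost or gradient instability, and $c_s=c_t=1$. It has Einstein gravity with a canonical field in both asymptotic regions, spectral index $n_s$, and tensor-to-scalar ratio $r$. After the bounce,
> $$\zeta=F(\zeta_g)+{\cal O}(\sqrt r)\tag{36}$$
> at each order in perturbations. The Taylor coefficients of $\Delta P/Q$ in $2X-1$ remain bounded as $r\to0$.

In particular, the choice $F(z)=z$ gives

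$$
\frac{\langle\zeta_{{\bf k}_1}\cdots\zeta_{{\bf k}_m}\rangle'_{\rm connected}}{P_\zeta(k_1)^{m-1}}={\cal O}(\sqrt r)\qquad\text{for every }m\ge3,\tag{37}
$$

where the prime removes the momentum delta function. The estimate holds for each fixed shape in which no proper subset of the momenta sums to zero, with a constant that may depend on $m$ and on the shape. By Eqs. (10) and (16), no initially canonical model in the class (1) can improve on the power $\sqrt r$ for $m=3$.

The local bispectrum of this model is known exactly at finite $r$. Equations (11) and (35) imply $C_1=\frac12(I-J/3)^2$, while $C_3=0$. Therefore

$$
f_{\rm NL}^{\rm local}=f_0+2f_1=\frac54\Big[\Big(1-\frac{\sqrt{\epsilon_0r}}{12}\Big)^2-1\Big],\tag{38}
$$

whatever the profile of the bounce. For $n_s=0.965$ and $r<0.036$ this gives $|f_{\rm NL}^{\rm local}|<0.05$.

## V. Summary

We have followed the growing mode of a contracting universe nonlinearly through the bounce. For any regular history in the class (1), the final bispectrum is given by Eq. (14) and obeys the consistency relation (16). These formulas replace the transfer assumption of Refs. [5,6] for the power spectra and the scalar bispectrum.

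We have also constructed complete, stable single-field bounces with the observed tilt and arbitrarily small $r$. With a canonical field during contraction, $f_{\rm NL}$ stays of order unity. With one additional term $\Delta P$, all scalar nonlinearity parameters vanish as $\sqrt r$. This should be compared with $f_{\rm NL}\propto r^{-2}$ in Ref. [4] and with $f_{\rm NL}\lesssim1$ before the bounce in Ref. [5].

Power counting suggests that small $r$ does not cause strong coupling. The bounded coefficients of $\Delta P/Q$ correspond to a cutoff $\Lambda^4\sim Q\sim\delta H_*^2$ on the plateau, while the dimensionless spectrum is ${\cal P}_\zeta\sim H_*^2/\delta^2$. Hence $(H_*/\Lambda)^4\sim\delta\,{\cal P}_\zeta\ll1$, up to powers of $\ln\delta$ from the time dependence. This is only an estimate, as we have not computed loops.

Some problems remain. Our Lagrangians are reconstructed from the desired history and are not protected by a symmetry. The initial contraction is not an attractor, and, as in Ref. [5], the initial anisotropy must be small; the ekpyrotic two-field model of Ref. [11] does not have this drawback. Finally, the propagation speeds refer to the homogeneous background, and we have not modeled reheating.

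## Appendix A: Background Equations and Stability

The last term of Eq. (19) is of second order in perturbations. At $X=1/2$, Eq. (20) gives

$$
2XP_X-P=3H^2,\qquad P=-3H^2-2\dot H,
$$

which are the two background equations. The quadratic tensor action is that of Einstein gravity.

For scalar perturbations with $N_i=\partial_i\chi$, the quadratic Lagrangian is

$$
a^3\Big[Q\,\delta n^2-3(\dot\zeta-H\delta n)^2+2(\dot\zeta-H\delta n)\frac{\partial^2\chi}{a^2}+\frac{(\partial\zeta)^2}{a^2}-2D\,\delta n\frac{\partial^2\zeta}{a^2}\Big].\tag{A1}
$$

Thus $\Theta=H$ and $\Sigma+3\Theta^2=Q>0$, so property 2 of Sec. II holds. The equations of motion are

$$
\delta n=\frac{\partial^2(H\chi+D\zeta)}{a^2Q},\qquad\dot\zeta=H\delta n,\qquad\frac d{dt}(a\chi)=-a(\zeta+D\,\delta n).\tag{A2}
$$

For each Fourier mode this is a linear system with smooth coefficients. Its solutions are therefore regular everywhere, including at the zeros of $H$ and $D$.

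For $H\ne0$, substituting $\delta n=\dot\zeta/H$ into Eq. (A1) gives ${\cal G}_S=Q/H^2$ and

$$
{\cal F}_S=\frac1a\frac d{dt}\Big(\frac{aD}H\Big)-1=-\frac{\dot H}{H^2}+\frac{\lambda(g-t\dot g)}{at^2}=\frac Q{H^2}.\tag{A3}
$$

## Appendix B: Bounds Uniform in the Tensor-to-Scalar Ratio

In this appendix, a power series is called bounded if each of its coefficients is bounded uniformly in $0<\delta\le1$ and in $t$.

**1. Evolution.** Suppose that $w$ is bounded. Put $u=\delta\,\hat u$, $p=\delta\,\hat p$, $s=\delta\,\hat s$, and $v:=\delta\,{\rm tr}\,\hat s^2$. Since $\delta\cdot I$ is bounded above and below, $\hat p$ and $\hat s$ have amplitudes comparable to that of $\zeta_g$. Equations (23) and (25) become

$$
\begin{aligned}
x&=\frac\delta Q\Big[-\frac{2H\hat u}{a^3}+\frac{\delta\,\hat u^2}{3a^6}-\frac{v\,e^{-6\psi}}{2a^6}\Big],\\
\dot{\hat u}&=\frac32a^3\frac Q\delta\,w+\frac{\delta\,\hat u^2}{2a^3}+\frac{3(2N-1)}{4a^3}\,v\,e^{-6\psi},\qquad\dot\psi=Hw_x-\delta\,\frac{N\hat u}{3a^3}.
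\end{aligned}\tag{B1}
$$

Expand the two evolution equations in $(\hat u,\psi,v)$. Because $w={\cal O}(x^2)$, only nonnegative powers of $\delta/Q$ occur.

Between the two power-law regions, the quantities $a$, $1/a$, $H$, $\delta/Q$ and the elapsed time are uniformly bounded. Within those regions $Q=\epsilon H^2$, and each coefficient is bounded by a finite sum of terms ${\rm const}\times|H|\,(a^3|H|)^{-j}$ with $j\ge1$. These are integrable, since $a^3|H|\propto|t|^{3/\epsilon-1}$ and $\epsilon<3$. Every coefficient therefore has a uniformly bounded absolute time integral.

Count $\hat u$ and $\psi$ as first order and $v$ as second order. The equation for $\hat u$ has no linear term, and the only linear term in the equation for $\psi$ is proportional to $\hat u$. At each order, $\hat u$ and then $\psi$ are thus obtained by integrating quantities already determined. By induction, both are bounded series in $(\hat p,v)$. It follows that, at every order,

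$$
\psi=\psi\big|_{s=0}+{\cal O}(\delta),\qquad\beta=\delta\,\hat s\int\frac{Ne^{-3\psi}}{a^3}\,dt={\cal O}(\delta).\tag{B2}
$$

Dominated convergence also allows the limit $\delta\to0$ to be taken in each iterated integral. Off the plateau $\delta/Q\to0$, so $\hat u$ and $\psi$ do not evolve there in this limit, as used in Sec. IV C.

**2. The modified Lagrangian.** Step 1, applied to $w_0$, shows that $u_0/\delta$ is a bounded series in $\hat p$ with linear coefficient 1. By Eq. (31), so is $\Phi/\delta$. Composition and inversion preserve this property, and hence $d/\delta$ is bounded.

On the plateau $Q/\delta=\bar\epsilon H^2$ is bounded above and below. The map $\hat p\mapsto x$ therefore has a bounded inverse, and Eq. (34) shows that $\Delta w$ is bounded. Step 1 thus applies to the modified model as well. Since $w_{xx}(t,0)=-1/2$, Eq. (24) shows that $\Delta P/Q$ is a bounded series in $2X-1$.

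**3. Change of coordinates.** We seek $y=x+\xi$, a scalar $\omega$, and a transverse-traceless $h$ such that

$$
(e^{2\beta})_{ij}(x)=e^{2\omega(x)}\,(e^h)_{kl}(y)\,\partial_iy^k\,\partial_jy^l.\tag{B3}
$$

At each order, this equates $2\omega\,\delta_{ij}+2\partial_{(i}\xi_{j)}+h_{ij}$ to $2\beta_{ij}$ plus products of lower-order parts of $\beta$, $\omega$, $\xi$, $h$ and their derivatives. At nonzero momentum the scalar-vector-tensor decomposition solves it uniquely, by operators that do not depend on $\delta$.

By Eq. (B2) and induction, $\omega$, $\xi$ and $h$ are ${\cal O}(\delta)$ at every order. Finally, $\zeta(y)=\psi(x)+\omega(x)$, so $\zeta=\psi|_{s=0}+{\cal O}(\delta)$. Together with Eq. (35), this proves Eq. (36).
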